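\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmrk}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pa}{\mathsf{P}}

\begin{document}
\title{Quantum Determinant Codes and the\\ Storage--Entanglement Trade-off of Exact Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distributed quantum storage system encodes $K$ qudits into $n$ nodes of $\alpha$ qudits each, so that any $k$ nodes suffice to recover them. When a node is lost, its replacement must restore the encoded state together with $k$ helper nodes, and it consumes $\beta$ entangled pairs with each of them. For quantum MDS codes, Senthoor showed that $\beta=2\alpha$ is optimal, which is the cost of downloading every helper and sending it back. The cost for other code families, and in particular the amount of entanglement that extra storage can save, was left open.

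In this work we study the optimal trade-off among $K$, $\alpha$ and $\beta$ for stabilizer codes that are repaired by measuring stabilizers. Let $e=n-k$. We determine the trade-off exactly for all $n$ and $k$ in the range $\beta\ge 2e\alpha/k$. We determine all of it when $(e-3)(k-e)\le 2e+2$, which includes every system with $e\le3$ and every system with $n\le16$. For the other systems the range $\beta<2e\alpha/k$ remains open. The main step is to show that the classical determinant code of mode $m\ge e$ contains its dual after an explicit rescaling of coordinates. This gives explicit quantum codes over any field of size at least $n+k$. For $e\le3$ and large $k$, the least entanglement per repair and per logical qudit is exactly $12/(k+3-2e)$, whereas MDS codes need more than $2$. We also show that no quantum code, with any repair protocol, improves on this value by more than a factor of six.
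\end{abstract}

\section{Introduction}

The number of qudits that one device can hold is limited, and a single disturbance may destroy all of them at once. Both facts suggest spreading quantum data over a network of nodes by means of an erasure code. Such a system has to be maintained: whenever a node is lost, a new node must take its place, and the joint state of the system must be restored. We call this a \emph{repair}. Classical communication is cheap in this setting, and the scarce resource is entanglement between nodes.

For classical data the corresponding question is the subject of \emph{regenerating codes} \cite{Dimakis}. A maximum distance separable (MDS) code has the least storage overhead, but repairing one of its nodes from $k$ helpers requires their entire contents. Storing somewhat more reduces the repair traffic considerably. When the number of helpers equals $k$, the optimal trade-off for exact repair is attained by the \emph{determinant codes} of Elyasi and Mohajer \cite{EM16,EM19,Tian}.

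For quantum data, the MDS end of this picture is known. Senthoor \cite{Senthoor} considered a star network in which the new node is linked to $k$ helpers, and proved that the repair of a quantum MDS code costs $2k$ times the size of a node. Nothing better is possible than to download the helpers, re-encode, and return their qudits. More general code families are left there to future work. The natural question is whether extra storage reduces the entanglement cost, and at what exact rate.

A classical solution does not carry over by itself. The parity checks of a quantum code must commute, and so the underlying classical code must contain its dual. Regenerating codes are designed to have many checks that involve each helper only slightly, and there is no evident reason for these checks to be orthogonal to one another. Indeed, we will see that some determinant codes cannot be made dual-containing.

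In this work we identify exactly which ones can. We write a determinant code as a family of Reed--Solomon codewords that are tied together by their values at $k$ auxiliary points. We then rescale each codeword by a polynomial that vanishes at the auxiliary points where that codeword is tied. Orthogonality reduces to a degree count and one interpolation identity. The resulting quantum codes meet a converse that we derive from the classical one.

The next section introduces the model and states the results. Section~\ref{sec:related} reviews related works. The codes are constructed in Section~\ref{sec:scheme}, and the converse is proved in Section~\ref{sec:converse}. Section~\ref{sec:disc} discusses properties of the codes and the limits of our results. Two auxiliary proofs are given in the appendices.

\section{Model and Main Results}

\subsection{Model}

Throughout, $k<n<2k$ and $e=n-k$, so that $1\le e\le k-1$. For $n\ge2k$ the no-cloning theorem forbids storing any quantum data. We write $[n]=\{1,\dots,n\}$. A qudit has dimension $q$, a prime power, and a \emph{pair} is a maximally entangled state of two qudits.

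We use the stabilizer formalism over $\F_q$ \cite{Ketkar}. Each node holds $\alpha$ qudits. Up to phases, the Pauli operators on node $j$ are labelled by $V_j=\F_q^{\alpha}\times\F_q^{\alpha}$. Those on the whole system are labelled by $V=V_1\oplus\dots\oplus V_n$, and $\Pa(v)$ denotes the operator with label $v$. Commutation is governed by the symplectic form
\[
\langle(a,b),(a',b')\rangle=a\cdot b'-a'\cdot b .
\]
We write $v_j=\pi_j(v)$ for the component of $v$ in $V_j$. A \emph{stabilizer code} with $K$ logical qudits is given by a subspace $S\subseteq S^{\perp}$ of $V$ of dimension $n\alpha-K$. It is the joint fixed space of an abelian group of operators $\theta(s)\Pa(s)$, $s\in S$, where the $\theta(s)$ are phases. Additive codes are covered by taking $q$ prime. Degenerate codes are allowed.

\begin{defn}[Quantum Regenerating Code]\label{def:code}
An $(n,k)$ quantum regenerating code with parameters $(\alpha,\beta,K)$ is a stabilizer code as above with the following two properties.
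\begin{itemize}
\item \emph{Data Reconstruction:} The logical qudits can be recovered from any $k$ nodes.
\item \emph{Repair:} For every failed node $f$ and every set $H$ of $k$ other nodes, there is a subspace $R\subseteq S$, supported on $H\cup\{f\}$, for which the following procedure restores the encoded state. The new node $f$ starts in the maximally mixed state. The nodes perform the projective measurement of the stabilizers in $R$. For this they may use any protocol of local operations and classical communication (LOCC), together with $\beta$ pairs between $f$ and each $h\in H$. Finally they apply a Pauli correction that depends on the outcome.
\end{itemize}
\end{defn}

This is the usual way to correct a stabilizer code, and it plays the role of linear repair in the classical theory. The network and the cost measure are those of \cite{Senthoor}. The total cost of a repair is $k\beta$ pairs.

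\begin{defn}[Storage Capacity]
For real $\alpha,\beta>0$, the \emph{storage capacity} $K^*(\alpha,\beta)$ is the supremum of $K/t$ over all $q$, all positive integers $t$, and all $(n,k)$ quantum regenerating codes with $K$ logical qudits, at most $t\alpha$ qudits per node, and at most $t\beta$ pairs per helper.
\end{defn}

\subsection{Main Results}

Our first result is a construction.

\begin{thm}\label{thm:code}
For every integer $m$ with $e\le m\le k$ and every prime power $q\ge n+k$, there is an explicit $(n,k)$ quantum regenerating code with
\begin{equation}\label{eq:params}
\alpha=\binom km,\qquad \beta=2\binom{k-1}{m-1},\qquad K=2m\binom{k+1}{m+1}-n\binom km .
\end{equation}
\end{thm}

We call $m$ the \emph{mode}. Dividing \eqref{eq:params} by $\alpha$ gives the operating point
\begin{equation}\label{eq:point}
\Big(1,\ \frac{2m}{k},\ \rho_m\Big),\qquad \rho_m=\frac{2m(k+1)}{m+1}-n .
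\end{equation}
Mode $k$ is a quantum MDS code, with $\beta=2\alpha$ and $K=(2k-n)\alpha$.

To describe the trade-off, define for $r\in[k]$
\begin{equation}\label{eq:lines}
c_r=\frac{2(k+1)(r-1)}{r+1}-n,\qquad L_r(\alpha,\beta)=c_r\alpha+\frac{k(k+1)}{r(r+1)}\beta ,
\end{equation}
and put $L_{k+1}(\alpha,\beta)=(2k-n)\alpha$. The numbers $c_r$ increase with $r$, and $c_1<0$. Let $m^*$ be the largest $r\in[k]$ with $c_r\le0$, and let $\kappa=k\rho_{m^*}/(2m^*)$.

\begin{thm}\label{thm:main}
For all $\alpha,\beta>0$,
\begin{equation}\label{eq:cap}
K^*(\alpha,\beta)\le\min\big\{\kappa\beta,\ L_{m^*+1}(\alpha,\beta),\ \dots,\ L_{k+1}(\alpha,\beta)\big\}.
\end{equation}
Equality holds whenever $\beta\ge2e\alpha/k$. Equality holds for all $\alpha,\beta>0$ if
\begin{equation}\label{eq:full}
(e-3)(k-e)\le2e+2 .
\end{equation}
\end{thm}

Condition \eqref{eq:full} is a rearrangement of $c_e\le0$, that is, of $e\le m^*$. It holds if $e\le3$, if $n\le16$, and if $2k-n\le2$. Under this condition the corner points of the trade-off are the modes $m^*,\dots,k$.

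\begin{cor}\label{cor:min}
If \eqref{eq:full} holds, the least value of $k\beta/K$ over all $(n,k)$ quantum regenerating codes is $2m^*/\rho_{m^*}$. In particular, for $e\le3$ and $k\ge\max\{4,5e-5\}$ it equals $12/(k+3-2e)$.
\end{cor}

The second statement follows because $c_3=1-e\le0$ and $c_4=(k+6-5e)/5>0$, so that $m^*=3$.

\begin{example}
Let $(n,k)=(14,12)$, so that $m^*=3$. Three of the ten optimal corner points are as follows.
\begin{center}
\begin{tabular}{l|ccc}
mode $m$ & $12$ (MDS) & $6$ & $3$\\ \hline
storage overhead $n\alpha/K$ & $7/5$ & $49/29$ & $28/11$\\
pairs per logical qudit $k\beta/K$ & $12/5$ & $42/29$ & $12/11$
\end{tabular}
\end{center}
\end{example}

The converse in Theorem~\ref{thm:main} concerns the codes of Definition~\ref{def:code}. Our last result shows that leaving this class cannot help by much.

\begin{thm}\label{thm:general}
Consider any subspace code of dimension $q^K$ on $n$ nodes of $\alpha$ qudits that can be decoded from any $k$ nodes. Suppose that every node can be repaired exactly from any $k$ helpers by some LOCC protocol with $\beta$ pairs between the new node and each helper. Then
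\[
K\le\sum_{i=1}^{k-e}\min\{\alpha,i\beta\}.
\]
Consequently, for $e\le3$ and $k\ge4$, every such code has $k\beta/K\ge2/(k+3-2e)$, which is one sixth of the cost of mode $3$.
\end{thm}

\section{Related Works}\label{sec:related}

Regenerating codes were introduced by Dimakis \emph{et al.} \cite{Dimakis}, and the product-matrix codes of \cite{RSK} gave exact repair at the minimum bandwidth point and, for low rates, at the minimum storage point. For $k$ helpers and $n=k+1$, the intermediate points are attained by layered codes \cite{Layered}. Determinant codes \cite{EM16} attain them for every $n$. The classical code used below and its repair rule are due to Elyasi and Mohajer \cite{EM16,EM19}, and their description by exterior algebra is due to Duursma, Li and Wang \cite{DLW}. The matching converse was proved for linear codes in \cite{EMT,PK,Duursma}, and for all codes by Tian \cite{Tian}. We use it as a black box.

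On the quantum side, the closest work is that of Senthoor \cite{Senthoor}, which treats MDS codes and arbitrary protocols by Schmidt rank arguments. Our proof of Theorem~\ref{thm:general} uses the same monotone, combined with the cut-set argument of \cite{Dimakis}. Sun and Jafar \cite{SJ} study the capacity of distributed quantum storage under general erasure patterns, without a repair constraint. Quantum locally recoverable codes \cite{GG} limit the number of helpers, but do not allow them to be chosen freely. Hu \emph{et al.} \cite{Hu1,Hu2} use entanglement to reduce the repair bandwidth of \emph{classical} data, which is a different problem. To our knowledge, the trade-off for quantum data has not been determined before at any point other than the MDS point.

We use two standard tools. The first is the CSS construction \cite{CS,Steane}, together with the idea of rescaling the coordinates of a Reed--Solomon code to make it self-orthogonal \cite{Rains,GBR}. The second is the entanglement cost of measuring stabilizers, which we need in the form of Lemma~\ref{lem:measure}. Its protocol uses the remote controlled gates of \cite{Eisert}, and its lower bound appears for two parties in \cite{Chu}. The new ingredient of the construction is Lemma~\ref{lem:dual}.

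\section{Coding Scheme}\label{sec:scheme}

This section proves Theorem~\ref{thm:code}. Fix a mode $m$ with $e\le m\le k$ and $n+k$ distinct elements $x_1,\dots,x_n,z_1,\dots,z_k$ of $\F_q$. Put
\[
A(x)=\prod_{j=1}^n(x-x_j),\qquad B(x)=\prod_{i=1}^k(x-z_i),\qquad \alpha=\binom km .
\]
We will use a standard consequence of Lagrange interpolation. If $y_1,\dots,y_N$ are distinct and $\deg p\le N-2$, then
\begin{equation}\label{eq:lagrange}
\sum_{j=1}^N\frac{p(y_j)}{\prod_{l\ne j}(y_j-y_l)}=0 ,
\end{equation}
since the left side is the coefficient of $x^{N-1}$ in $p$.

\subsection{Coding for Storage}

We begin with the classical code. For $i\in J\subseteq[k]$, let $\epsilon(i,J)=(-1)^{|\{l\in J:\,l<i\}|}$.

\begin{defn}[Determinant Code]
A \emph{message} is a family of polynomials $F_I\in\F_q[x]$ of degree less than $k$, indexed by the $m$-subsets $I$ of $[k]$, such that
\begin{equation}\label{eq:tie}
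\sum_{i\in J}\epsilon(i,J)\,F_{J\setminus\{i\}}(z_i)=0\qquad\text{for all }J\subseteq[k]\text{ with }|J|=m+1 .
\end{equation}
Its codeword has the entry $F_I(x_j)$ in position $(j,I)$, and this position belongs to node $j$. The set of codewords is denoted by $\D\subseteq\F_q^{n\alpha}$.
\end{defn}

In the terms of \cite{EM19}, the values $F_I(z_i)$ form the message matrix. They are free coordinates for the polynomials, and different equations in \eqref{eq:tie} involve disjoint sets of them. Hence
\begin{equation}\label{eq:dim}
\dim\D=k\binom km-\binom k{m+1}=m\binom{k+1}{m+1}.
\end{equation}

Now we define the rescaling. For $i\in[k]$ and $I\subseteq[k]$, put
\begin{equation}\label{eq:weights}
w_i=\frac1{A(z_i)B'(z_i)},\qquad g_I(x)=\prod_{l\in[k]\setminus I}w_l\,(x-z_l).
\end{equation}
Let $\Delta$ be the diagonal matrix with the entry $A'(x_j)\,g_I(x_j)$ in position $(j,I)$. All these entries are nonzero. Below, $\D^\perp$ is the dual of $\D$ for the ordinary dot product.

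\begin{lem}\label{lem:dual}
If $m\ge e$, then $\Delta\D^\perp\subseteq\D$.
\end{lem}

\begin{proof}
Consider the following two kinds of vectors $s\in\F_q^{n\alpha}$, in which all entries that are not specified are zero.
\begin{enumerate}
\item[(a)] For an $m$-subset $I$ and an integer $0\le t\le e-1$, let $s_{j,I}=x_j^t/A'(x_j)$ for all $j\in[n]$.
\item[(b)] For an $(m+1)$-subset $J$, let
\[
s_{j,J\setminus\{i\}}=\epsilon(i,J)\,\frac{A(z_i)}{(z_i-x_j)A'(x_j)}\qquad\text{for all }i\in J,\ j\in[n].
\]
\end{enumerate}
By \eqref{eq:lagrange}, the $e$ independent vectors of kind (a) with a given $I$ are parity checks of the $[n,k]$ Reed--Solomon code. So a word is orthogonal to all vectors of kind (a) if and only if it has the form $(F_I(x_j))$ with $\deg F_I<k$. For such a word, Lagrange interpolation at $x_1,\dots,x_n$ shows that its product with the vector of kind (b) is the left side of \eqref{eq:tie}. Therefore these vectors span $\D^\perp$, and it suffices to show that $\Delta s\in\D$ for each of them.

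Let $s$ be of kind (a). Then $\Delta s$ is the evaluation of the family with $F_I(x)=x^tg_I(x)$ and all other polynomials zero. The degree of $F_I$ is at most $(e-1)+(k-m)$, which is less than $k$ because $m\ge e$. The equations \eqref{eq:tie} involve $F_I$ only through the values $F_I(z_i)$ with $i\notin I$, and these vanish by \eqref{eq:weights}. Thus $\Delta s\in\D$.

Let $s$ be of kind (b). For $i\in J$ we have $g_{J\setminus\{i\}}(x)=w_i(x-z_i)g_J(x)$. Hence $\Delta s$ is the evaluation of the family with
\[
F_{J\setminus\{i\}}(x)=-\epsilon(i,J)A(z_i)w_i\,g_J(x)=-\frac{\epsilon(i,J)}{B'(z_i)}\,g_J(x),\qquad i\in J,
\]
and all other polynomials zero. These polynomials have degree $k-m-1<k$.

Consider a term $F_{J'\setminus\{l\}}(z_l)$ of the equation \eqref{eq:tie} for a set $J'$. It can be nonzero only if $J'\setminus\{l\}\subseteq J$ and $g_J(z_l)\neq0$. The latter means $l\in J$, and so $J'=J$. It remains to check the equation for $J$ itself. Its left side is
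\[
-\sum_{i\in J}\frac{g_J(z_i)}{B'(z_i)}
=-\Big(\prod_{l\notin J}w_l\Big)\sum_{i\in J}\frac1{\prod_{l\in J\setminus\{i\}}(z_i-z_l)} .
\]
This is zero by \eqref{eq:lagrange} with $p=1$, because $|J|=m+1\ge2$.
\end{proof}

The \emph{quantum determinant code} of mode $m$ has one qudit in each position $(j,I)$, and its stabilizer is
\begin{equation}\label{eq:stab}
S=\{(\Delta s,\,s'):\ s,s'\in\D^\perp\}.
\end{equation}
By Lemma~\ref{lem:dual}, $\Delta s\cdot s'=0$ for all $s,s'\in\D^\perp$, so $S\subseteq S^\perp$. The number of logical qudits is
\[
K=n\alpha-2\dim\D^\perp=2\dim\D-n\alpha ,
\]
which by \eqref{eq:dim} is the value in \eqref{eq:params}.

\begin{example}
For a small illustration of Lemma~\ref{lem:dual}, take $(n,k)=(5,3)$, $m=2$ and $q=11$. Let $(z_1,z_2,z_3)=(0,1,2)$ and $(x_1,\dots,x_5)=(3,4,5,6,7)$. A message consists of three polynomials of degree at most $2$ with
\[
F_{23}(0)-F_{13}(1)+F_{12}(2)=0 .
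\]
Here $(w_1,w_2,w_3)=(5,9,6)$, so $g_{23}=5x$, $g_{13}=9(x-1)$ and $g_{12}=6(x-2)$. The six checks of kind (a) are mapped to the messages with a single nonzero polynomial $g_I$ or $xg_I$. The check of kind (b) is mapped to the constant message $(F_{23},F_{13},F_{12})=(5,10,5)$, and indeed $5-10+5=0$. The resulting code has $\alpha=3$ and $K=2\cdot8-15=1$.
\end{example}

\subsection{Data Reconstruction}

\begin{thm}\label{thm:rec}
The logical qudits of the quantum determinant code can be recovered from any $k$ nodes.
\end{thm}

\begin{proof}
By \eqref{eq:stab}, a vector $(a,b)$ lies in $S^\perp$ if and only if $a\in\D$ and $\Delta b\in\D$. A codeword of $\D$ that vanishes on $k$ nodes is zero, because its polynomials have degree less than $k$. Hence no nonzero element of $S^\perp$ is supported on $e$ nodes.

Replace the $e$ missing nodes by maximally mixed qudits. This amounts to a uniformly random Pauli error on these nodes. By what we have just shown, different such errors have different syndromes. Measuring $S$ therefore identifies the error, which can then be undone.
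\end{proof}

\subsection{Exact Repair}

The following lemma expresses the cost of a measurement in linear algebraic terms. Its proof is given in Appendix~\ref{app:measure}.

\begin{lem}\label{lem:measure}
Let $R$ be a subspace of a stabilizer $S$, supported on $H\cup\{f\}$.
\begin{enumerate}
\item[(i)] If $\dim\pi_h(R)\le\beta$ for all $h\in H$, then $R$ can be measured by LOCC with $\beta$ pairs between $f$ and each $h\in H$.
\item[(ii)] If $R$ can be measured in this way, then $\dim\pi_h(R)-\dim(R\cap V_h)\le\beta$ for all $h\in H$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:rep}
Every node $f$ of the quantum determinant code can be repaired from any set $H$ of $k$ other nodes with $\beta=2\binom{k-1}{m-1}$.
\end{thm}

\begin{proof}
We first recall the classical repair rule of \cite{EM19}. Let $\mathbf b_1,\dots,\mathbf b_k$ be the standard basis of $\F_q^k$, and let $\mathbf b_I$ be the wedge product of the $\mathbf b_i$, $i\in I$, in increasing order. Write a message as $F(x)=\sum_IF_I(x)\mathbf b_I$, so that the part of the codeword on node $j$ is $F(x_j)\in\Lambda^m\F_q^k$. The equations \eqref{eq:tie} say that
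\begin{equation}\label{eq:wedge}
\sum_{i=1}^k\mathbf b_i\wedge F(z_i)=0 .
\end{equation}
Let $\ell_1,\dots,\ell_k$ be the Lagrange polynomials of the points $z_1,\dots,z_k$, and let $\iota_f$ be the contraction with the linear functional $\mathbf b_i\mapsto\ell_i(x_f)$. This functional is nonzero, so $\iota_f$ has rank $\binom{k-1}{m-1}$ on $\Lambda^m\F_q^k$. We have $\iota_f(\mathbf b_i\wedge u)=\ell_i(x_f)u-\mathbf b_i\wedge\iota_fu$. Applying $\iota_f$ to \eqref{eq:wedge} therefore gives
\[
F(x_f)=\sum_i\ell_i(x_f)F(z_i)=\sum_i\mathbf b_i\wedge\iota_fF(z_i).
\]
Let $\lambda_h$, $h\in H$, be the Lagrange polynomials of the $k$ points $x_h$. Then $F(z_i)=\sum_h\lambda_h(z_i)F(x_h)$, and hence
\begin{equation}\label{eq:repair}
F(x_f)=\sum_{h\in H}T_hF(x_h),\qquad T_hu=\Big(\sum_i\lambda_h(z_i)\mathbf b_i\Big)\wedge\iota_fu .
\end{equation}
Each $T_h$ has rank at most $\binom{k-1}{m-1}$.

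For $a\in\F_q^\alpha$, let $y(a)$ be the vector that equals $a$ on node $f$, equals $-T_h^{\mathsf T}a$ on node $h\in H$, and is zero elsewhere. By \eqref{eq:repair}, $y(a)\in\D^\perp$. Put
\[
R=\{(\Delta y(a),\,y(a')):\ a,a'\in\F_q^\alpha\}\subseteq S .
\]
Since $\Delta$ is diagonal and invertible, $R$ is supported on $H\cup\{f\}$, and
\[
\pi_f(R)=V_f,\qquad \dim\pi_h(R)=2\operatorname{rank}T_h\le\beta\quad(h\in H).
\]
By Lemma~\ref{lem:measure}(i), $R$ can be measured with $\beta$ pairs per helper. Replacing node $f$ by maximally mixed qudits amounts to a uniformly random Pauli error $v\in V_f$. The measurement reveals $\langle r_f,v\rangle$ for all $r\in R$. As $\pi_f(R)=V_f$, this determines $v$, and the new node undoes it.
\end{proof}

Theorems~\ref{thm:rec} and \ref{thm:rep} complete the proof of Theorem~\ref{thm:code}.

\section{Optimality}\label{sec:converse}

We use the following classical result. It is \cite[Theorem~1 and the remark after it]{Tian}. The linear case, which is all that we need, is due to \cite{EMT,PK,Duursma}.

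\begin{lem}\label{lem:classical}
Suppose that a uniform file of $M$ symbols is stored on $n>k$ nodes of $a$ symbols each, and that any $k$ nodes determine the file. Suppose that every node can be repaired exactly from any $k$ others, each sending at most $\beta$ symbols. The repair maps may depend on the set of helpers. Then $M\le ka$, and for every $r\in[k]$,
\[
\binom{r+1}2M\le(k+1)\binom r2a+\binom{k+1}2\beta .
\]
\end{lem}

\begin{lem}\label{lem:reduce}
For every $(n,k)$ quantum regenerating code with parameters $(\alpha,\beta,K)$, there is a number $\alpha'\in[0,\alpha]$ such that $K\le L_r(\alpha',\beta)$ for all $r\in[k+1]$.
\end{lem}

\begin{proof}
We extract a classical regenerating code from $S^\perp$. Put $S_j=S\cap V_j$ and $\alpha_j=\alpha-\dim S_j$, and let $\alpha'$ be the average of the $\alpha_j$. The file is a uniform element of $S^\perp/(S_1\oplus\dots\oplus S_n)$. Since $\dim S^\perp=n\alpha+K$, its size is
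\[
M=K+n\alpha' .
\]
If the file is represented by $v\in S^\perp$, then $v_j$ is orthogonal to $S_j$. Node $j$ stores the class $W_j$ of $v_j$ in $(S_j^\perp\cap V_j)/S_j$, a space of dimension $2\alpha_j$. Clearly $W_1,\dots,W_n$ together determine the file.

Fix $f$ and $H$, and let $R$ be the subspace measured in the quantum repair. We claim that
\begin{equation}\label{eq:detect}
\text{every }u\in V_f\text{ that is orthogonal to }\pi_f(R)\text{ lies in }S_f .
\end{equation}
Indeed, the errors $0$ and $u$ both occur with positive probability. They give the same outcome, and so they receive the same Pauli correction. Both must be corrected, so $\Pa(u)$ acts as a scalar on the code space. This means that $u\in S$.

In the classical code, helper $h$ sends the linear functional $y\mapsto\langle y,v_h\rangle$ on $\pi_h(R)$. This functional depends only on $W_h$, because $\pi_h(R)$ is orthogonal to $S_h$. It vanishes on $R\cap V_h$, because $v\in S^\perp$. By Lemma~\ref{lem:measure}(ii), it is therefore specified by at most $\beta$ symbols. For every $r\in R$ we have $\langle r,v\rangle=0$, so the new node can compute
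\[
\langle r_f,v_f\rangle=-\sum_{h\in H}\langle r_h,v_h\rangle .
\]
By \eqref{eq:detect}, these values determine $W_f$. Thus any $k$ nodes repair every other node. In particular, any $k$ nodes determine the file.

To equalize the node sizes, take $n$ independent copies of this classical code, one for each cyclic shift of the node labels. The result has file size $nM$, node size $2n\alpha'$, and repair messages of size at most $n\beta$. Applying Lemma~\ref{lem:classical} and dividing by $n$ gives $M\le2k\alpha'$ and
\[
M\le\frac{2(k+1)(r-1)}{r+1}\,\alpha'+\frac{k(k+1)}{r(r+1)}\,\beta\qquad(r\in[k]).
\]
Subtracting $n\alpha'$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A direct calculation gives, for $r,m\in[k]$,
\[
L_r\Big(1,\frac{2m}k\Big)-\rho_m=\frac{2(k+1)(m-r)(m-r+1)}{r(r+1)(m+1)} .
\]
Also $L_{k+1}(1,2)=\rho_k$. Hence, for every $m\in[k]$,
\begin{equation}\label{eq:tight}
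L_m\Big(1,\frac{2m}k\Big)=L_{m+1}\Big(1,\frac{2m}k\Big)=\rho_m .
\end{equation}

\emph{Converse.} All the bounds are homogeneous, so it suffices to consider one code, with $\alpha'$ as in Lemma~\ref{lem:reduce}. For $r>m^*$ the coefficient of $\alpha$ in $L_r$ is positive, and so $K\le L_r(\alpha',\beta)\le L_r(\alpha,\beta)$.

The coefficient of $\alpha$ is nonpositive in $L_{m^*}$ and positive in $L_{m^*+1}$. Hence some convex combination of these two functions depends on $\beta$ only. By \eqref{eq:tight} it takes the value $\rho_{m^*}$ at $\beta=2m^*/k$, so it equals $\kappa\beta$. Thus $K\le\kappa\beta$, and \eqref{eq:cap} follows.

\emph{Achievability.} Fix $q\ge n+k$. The parameters of codes add under tensor products. Hence every nonnegative combination of the points \eqref{eq:point} with $m\ge e$ is achievable in the limit. Put $\xi=k\beta/(2\alpha)$, and assume that $\xi\ge e$ or $m^*\ge e$. There are three cases.
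\begin{itemize}
\item If $\xi\ge k$, mode $k$ achieves $L_{k+1}(\alpha,\beta)$.
\item If $m^*\le\xi<k$, let $m=\lfloor\xi\rfloor$. Then $m\ge m^*$, and $m\ge e$ under either assumption. The pair $(\alpha,\beta)$ is a nonnegative combination of $(1,2m/k)$ and $(1,2(m+1)/k)$. By \eqref{eq:tight}, combining modes $m$ and $m+1$ achieves $L_{m+1}(\alpha,\beta)$.
\item If $\xi<m^*$, then $m^*\ge e$ under either assumption. Mode $m^*$, with $k\beta/(2m^*)<\alpha$ qudits per node, achieves $\kappa\beta$.
\end{itemize}
In each case we achieve one of the terms of the minimum in \eqref{eq:cap}, and so equality holds.
\end{proof}

\section{Discussion and Properties}\label{sec:disc}

\subsection{Field Size and Subpacketization Level}

The construction needs only $n+k$ distinct field elements, and all its coefficients are given in closed form. It works in every characteristic, so each qudit can be realized by $\lceil\log_2(n+k)\rceil$ qubits. The node size $\binom km$ is the same as that of the classical determinant code. At the minimum entanglement point with $m^*=3$, it is cubic in $k$.

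\subsection{The Minimum Entanglement Point}

For classical data the repair traffic keeps decreasing down to mode $1$. For quantum data it stops decreasing at mode $m^*$, which is at least $3$ when $k\ge3$. The reason is visible in the identity $K=M-n\alpha'$. Every qudit that is in use adds two symbols to a classical node but is also subtracted once from the file, and beyond mode $m^*$ the second effect outweighs the first.

\subsection{What Remains Open}

If \eqref{eq:full} fails, we do not determine $K^*(\alpha,\beta)$ for $\beta<2e\alpha/k$. This range cannot be reached by a better choice of $\Delta$.

\begin{rmrk}
Let $m<e$, and let $G$ be a set of $m+1$ nodes. Contracting \eqref{eq:wedge} with $\iota_j$ for all $j\in G$ gives a relation
\[
\sum_{h\in G}\pm\Big(\prod_{j\in G\setminus\{h\}}\iota_j\Big)F(x_h)=0 .
\]
It is nontrivial, because the functionals of any $m\le k$ nodes are linearly independent. So $\D^\perp$ has a nonzero word supported on at most $e$ nodes, while $\D$ has none. Therefore no invertible map that acts on each node separately can send $\D^\perp$ into $\D$.
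\end{rmrk}

We also do not know whether \eqref{eq:cap} holds for non-stabilizer codes, or for protocols other than the measurement of stabilizers. For these we prove only Theorem~\ref{thm:general}. Finally, repair from more than $k$ helpers is not treated here.

\section{Conclusion}

We showed that the determinant code of mode $m$ can be made dual-containing exactly when $m\ge n-k$, and we used this to construct explicit quantum regenerating codes. They attain the optimal storage--entanglement trade-off of stabilizer codes with repair by stabilizer measurement for all $\beta\ge2(n-k)\alpha/k$. They attain the entire trade-off for a class of systems that includes all those tolerating at most three erasures. For these systems the entanglement per repair and per logical qudit falls from more than $2$ for MDS codes to about $12/k$ for large $k$, which is within a factor of six of what any quantum code can achieve.

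\appendices

\section{Proof of Lemma~\ref{lem:measure}}\label{app:measure}

Write $U_r=\theta(r)\Pa(r)$ for the stabilizer with label $r\in R$. The map $r\mapsto U_r$ is a representation of the additive group of $R$. The measurement of $R$ has one projector for each character $\chi$ of this group, namely
\[
\Pi_\chi=|R|^{-1}\sum_{r\in R}\overline{\chi(r)}\,U_r .
\]

(i) Node $f$ prepares a control register in the state $|R|^{-1/2}\sum_r|r\rangle$. For each $h\in H$, it writes the coordinates of $r_h$, in a fixed basis of $\pi_h(R)$, into at most $\beta$ fresh qudits. It teleports these qudits to $h$. Helper $h$ applies $\Pa(r_h)$ to its node, controlled on the received qudits. It then measures the received qudits in the Fourier basis and announces the result. This multiplies $|r\rangle$ by a known phase, which node $f$ removes.

Finally, node $f$ applies $\theta(r)\Pa(r_f)$ controlled on $r$. An input $|\varphi\rangle$ has now become $|R|^{-1/2}\sum_r|r\rangle\otimes U_r|\varphi\rangle$. Measuring the control register in the basis of characters applies $\Pi_\chi$ with outcome $\chi$.

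(ii) Consider the cut between $h$ and all other nodes. Only $\beta$ pairs cross this cut, so every Kraus operator of the protocol is a sum of at most $q^\beta$ operators that are products across the cut. For the trivial character the protocol implements the map $\sigma\mapsto\Pi_1\sigma\Pi_1$, and every Kraus operator of this map is a multiple of $\Pi_1$. Hence $\Pi_1$ has operator Schmidt rank at most $q^\beta$.

This rank is the rank of the matrix of coefficients of $\Pi_1$ in the Pauli bases of the two sides. The entry of this matrix in position $(a,b)$ is nonzero exactly when $(a,b)\in R$. Let $R'=R\cap V_h$, and let $R''$ be the kernel of $\pi_h$ on $R$. Choose representatives $(a_i,b_i)$ of the cosets of $R'\oplus R''$ in $R$. If $(a_i,b_j)\in R$, then $(a_i,b_i)-(a_i,b_j)\in R''$ and $(a_i,b_j)-(a_j,b_j)\in R'$, and so $i=j$. The rows $a_i$ and the columns $b_j$ therefore form a nonsingular diagonal submatrix. Its size is $|R|/(|R'||R''|)=q^{\dim\pi_h(R)-\dim R'}$, which proves the claim.

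\section{Proof of Theorem~\ref{thm:general}}

Let $|\psi\rangle$ be a maximally entangled state of the code space and a reference system. For a set $G$ of nodes, let $s(G)$ be the logarithm to base $q$ of the rank of the reduced state of $|\psi\rangle$ on $G$. We claim that for $|G|=i<k$ and $f\notin G$,
\begin{equation}\label{eq:step}
s(G\cup\{f\})\le s(G)+\min\{\alpha,(k-i)\beta\}.
\end{equation}

The bound with $\alpha$ holds because node $f$ has dimension $q^\alpha$. For the other bound, repair $f$ from a set of helpers that contains $G$. Consider the cut that has $G$ and the new node on one side, and the other nodes and the reference on the other side. After the loss of $f$, the state is a mixture of the vectors $\langle c|_f|\psi\rangle$, where $c$ runs over a basis of the lost node. Each of them has Schmidt rank at most $q^{s(G)}$ across the cut. Exactly $(k-i)\beta$ pairs cross the cut, and no branch of an LOCC protocol increases the Schmidt rank \cite{LP}. The repair is exact, so every branch ends in $|\psi\rangle$. Its Schmidt rank across the cut is $q^{s(G\cup\{f\})}$. This proves \eqref{eq:step}.

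Let $E$ be a set of $e$ nodes for which $s(E)$ is largest, and let $E^c$ be the set of the other $k$ nodes. Since $E^c$ can decode, the reference and $E$ are in a product state. Hence $s(E^c)=K+s(E)$. Choose $E'\subseteq E^c$ with $|E'|=e$, and add the remaining nodes of $E^c$ to it one at a time. By \eqref{eq:step},
\[
K=s(E^c)-s(E)\le s(E^c)-s(E')\le\sum_{i=e}^{k-1}\min\{\alpha,(k-i)\beta\},
\]
which is the stated bound.

In particular $K\le(k-e)(k-e+1)\beta/2$. For $e\le3$ and $k\ge4$,
\[
k(k+3-2e)-(k-e)(k-e+1)=2k-e(e-1)\ge0 .
\]
It follows that $k\beta/K\ge2/(k+3-2e)$.

\begin{thebibliography}{99}

\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{EM16} M.~Elyasi and S.~Mohajer, ``Determinant coding: A novel framework for exact-repair regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, 2016.

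\bibitem{EM19} M.~Elyasi and S.~Mohajer, ``Determinant codes with helper-independent repair for single and multiple failures,'' arXiv:1812.01142.

\bibitem{Tian} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189.

\bibitem{Senthoor} K.~Senthoor, ``Entanglement cost of erasure correction in quantum MDS codes,'' arXiv:2505.20284.

\bibitem{Ketkar} A.~Ketkar, A.~Klappenecker, S.~Kumar, and P.~K. Sarvepalli, ``Nonbinary stabilizer codes over finite fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, 2006.

\bibitem{RSK} K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

\bibitem{Layered} C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan, and P.~V. Kumar, ``Layered exact-repair regenerating codes via embedded error correction and block designs,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015.

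\bibitem{DLW} I.~Duursma, X.~Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~5, 2021.

\bibitem{EMT} M.~Elyasi, S.~Mohajer, and R.~Tandon, ``Linear exact repair rate region of $(k+1,k,k)$ distributed storage systems: A new approach,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{PK} N.~Prakash and M.~N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{Duursma} I.~Duursma, ``Shortened regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~2, 2019.

\bibitem{SJ} H.~Sun and S.~A. Jafar, ``On the capacity of distributed quantum storage,'' arXiv:2510.10568.

\bibitem{GG} L.~Golowich and V.~Guruswami, ``Quantum locally recoverable codes,'' in \emph{Proc. ACM-SIAM SODA}, 2025.

\bibitem{Hu1} L.~Hu, M.~Nomeir, A.~Aytekin, and S.~Ulukus, ``Breaking the storage-bandwidth tradeoff in distributed storage with quantum entanglement,'' arXiv:2601.10676.

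\bibitem{Hu2} L.~Hu, M.~Nomeir, A.~Aytekin, and S.~Ulukus, ``Simultaneously minimizing storage and bandwidth under exact repair with quantum entanglement,'' arXiv:2605.12455.

\bibitem{CS} A.~R. Calderbank and P.~W. Shor, ``Good quantum error-correcting codes exist,'' \emph{Phys. Rev. A}, vol.~54, 1996.

\bibitem{Steane} A.~M. Steane, ``Multiple-particle interference and quantum error correction,'' \emph{Proc. Roy. Soc. London A}, vol.~452, 1996.

\bibitem{Rains} E.~M. Rains, ``Nonbinary quantum codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~6, 1999.

\bibitem{GBR} M.~Grassl, T.~Beth, and M.~R\"otteler, ``On optimal quantum codes,'' \emph{Int. J. Quantum Inf.}, vol.~2, 2004.

\bibitem{Eisert} J.~Eisert, K.~Jacobs, P.~Papadopoulos, and M.~B. Plenio, ``Optimal local implementation of nonlocal quantum gates,'' \emph{Phys. Rev. A}, vol.~62, 2000.

\bibitem{Chu} C.-T. Chu, ``The intrinsic cost of quantum syndrome extraction,'' arXiv:2609.39705.

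\bibitem{LP} H.-K. Lo and S.~Popescu, ``Concentrating entanglement by local actions: Beyond mean values,'' \emph{Phys. Rev. A}, vol.~63, 2001.

\end{thebibliography}

\end{document}
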